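\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\coinf}{C_{\rm c}^{\infty}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[On the adiabatic limit of vacuum states]{On the adiabatic limit of
Klein-Gordon vacuum states: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Drago and G\'erard: if the metric, the
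electromagnetic potential and the mass of a massive Klein-Gordon field are
changed over a time of order $T$, the state evolved from the initial vacuum
converges to the final vacuum as $T\to+\infty$. The proof consists in
integrating one resolvent identity along the imaginary axis, and gives the
rate $T^{-1}$. It uses neither an auxiliary adiabatic evolution nor the
differentiability of spectral projections.

We also show that the operator conditions imposed in the original proof can
be removed.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the vacuum state of a free Klein-Gordon field in
a slowly changing background. Transporting a state along a deformation of the
background is a classical way to produce Hadamard states \cite{FNW,Ra}. The
outcome depends on the deformation, and one asks what it becomes in the
\emph{adiabatic limit}, where the duration $2T$ of the deformation tends to
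infinity. For massive fields the answer is the main result of Drago and
G\'erard \cite[Thm.~3.4]{DG}: the initial vacuum is carried to the final
vacuum.

The vacuum at time $t$ is described by the spectral projections
$\one_{\rr^{\pm}}(H(t))$ of the generator $H(t)$ of the Cauchy evolution. The
proof in \cite{DG}, which is the only one we know of, follows the scheme of
Kato \cite{K1} and Avron, Seiler and Yaffe \cite{ASY}. One first estimates two
time derivatives of the square root of the spatial operator, under three
operator conditions $(D)$. Using almost analytic extensions one then shows
that the projections are $C^{2}$ and solves a commutator equation. Finally one
constructs an evolution which intertwines the projections, and compares it
with the true one. General adiabatic theorems for non-unitary evolutions, such
as \cite[Thm.~3.3]{Sc}, do not shorten this argument, since they concern a
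compact part of the spectrum and take the $C^{2}$ regularity of the projection
as a hypothesis.

We replace these steps by one application of the Leibniz rule. If
$G=(H(t)-\ii\xi)^{-1}$ and $f'=\ii THf$, then
\begin{equation}\label{key}
(\partial_t-\ii TH)\,(G-\ii T^{-1}GG')f
=\ii(\partial_\xi G)H'f-\ii T^{-1}(GG')'f .
\end{equation}
Upon integration over $\xi\in\rr$, the resolvent $G$ becomes $\pi\sgn H$, the
derivative in $\xi$ disappears, and the two terms carrying $T^{-1}$ give
absolutely convergent integrals. Hence the evolution intertwines the operators
$\sgn H(t)$ up to $O(T^{-1})$, see Thm.~\ref{adia}. The integral $\int G'd\xi$,
which would represent the derivative of $\pi\sgn H$ and need not converge
absolutely, never appears. This is why no regularity of the projections is
required.

The ideas behind \eqref{key} are classical. Gaining a factor $T^{-1}$ by an
integration by parts goes back to \cite{K1}, and products of resolvents are
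used for this purpose in \cite{ASY}. The expression $G-\ii T^{-1}GG'$ is the
beginning of the formal resolvent from which Sj\"ostrand \cite{Sj} recovers
the almost invariant projections of Nenciu \cite{Ne}. The integral formula for
the sign of a selfadjoint operator can be found in \cite[Sect.~VI.5]{K2}, and
we work with time-dependent energy norms as in \cite{DG,DS}. Our contribution
is to apply Duhamel's formula to the corrected resolvent \emph{before}
integrating over the unbounded contour, and to observe that bounds on the
energy form are then sufficient. No result of these papers is used in the
proofs.

Sections \ref{sec2} and \ref{sec3} describe the model and state the result,
Thm.~\ref{main}. Section \ref{sec4} contains the whole proof, which uses only
the first of the conditions $(D)$. Section \ref{sec5} contains two
complements: we remove this last condition, and we recover the comparison with
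the adiabatic evolution whenever the latter is defined.

\subsection{Notation}\leavevmode

- $I=[-1,1]$ and $\langle\xi\rangle=(1+\xi^{2})^{1/2}$. Derivatives in $t$ are
written $f'$, $f^{(k)}$.

- sesquilinear forms are antilinear in their first argument.

- $\Dom a$ and $\rho(a)$ are the domain and the resolvent set of an operator
$a$.

- $C$ stands for positive constants which do not depend on $t,s\in I$, on $T$
or on $\xi$.

\section{Free Klein-Gordon fields}\label{sec2}
We recall the setting of \cite[Sects.~2, 3]{DG}.

\subsection{The model}
Let $M=\rr\times\Sigma$ carry the metric $-dt^{2}+h_t$, where $h_t$ is a
smooth family of complete Riemannian metrics on $\Sigma$. Let $Vdt+{\rm A}_t$
be a smooth real $1$-form and $m$ a smooth real function on $M$. We denote by
$(\cdot|\cdot)$ the scalar product of $\cH=L^{2}(\Sigma,dVol_{h_0})$ and set
\[
c=|h_0|^{1/4}|h_t|^{-1/4},\qquad \tilde m=m+c^{-1}c''-2(c^{-1}c')^{2}.
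\]
After conjugation by $c$, the Klein-Gordon operator becomes
\[
P=(\partial_t-\ii V(t))^{2}+a(t),
\]
where $a(t)$ is the formally selfadjoint differential operator on $\Sigma$
given by
\begin{equation}\label{forma}
(u|a(t)u)=\int_\Sigma\Big(|(d-\ii{\rm A}_t)(cu)|_{h_t}^{2}
+\tilde m|cu|^{2}\Big)c^{-2}\,dVol_{h_0},\quad u\in\coinf(\Sigma).
\end{equation}
In terms of $f=(f_0,f_1)=(\phi,\ii^{-1}\partial_t\phi-V\phi)$, the equation
$P\phi=0$ reads
\[
f'=\ii H(t)f,\qquad H(t)=\mat{V(t)}{\one}{a(t)}{V(t)}.
\]

\subsection{Quasi-free states}
The space of Cauchy data is $\cY=\coinf(\Sigma)\otimes\cc^{2}$, with the
charge
\[
q(f,g)=(f_0|g_1)+(f_1|g_0).
\]
A gauge invariant quasi-free state is specified by its Cauchy surface
covariances, which are two hermitian forms $\lambda^{\pm}\geq0$ on $\cY$ with
$\lambda^{+}-\lambda^{-}=q$. For a linear map $U$ on $\cY$ we write
$U^{*}\lambda^{\pm}U$ for the form $\lambda^{\pm}(U\cdot,U\cdot)$.

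\section{Adiabatic limits of vacuum states}\label{sec3}
In this section we list the hypotheses, define the vacuum states and state the
theorem.

\subsection{Assumptions}
We assume throughout that, uniformly on $\Sigma$ and locally uniformly in $t$,
\[
(H)\quad
\begin{array}{l}
C^{-1}h_0\leq h_t\leq Ch_0,\\[1mm]
|h_t^{(n)}|_{h_0}+|V^{(n)}|+|{\rm A}_t^{(n)}|_{h_0}+|m^{(n)}|\leq C_n,
\quad n\geq0 .
\end{array}
\]
Then $c^{\pm1}$, $\tilde m$ and their time derivatives are bounded on
$I\times\Sigma$. By \eqref{forma}, $a(t)$ is unitarily equivalent to a bounded
perturbation of a smooth magnetic Laplacian on a complete manifold. Such
operators are essentially selfadjoint on $\coinf(\Sigma)$, see \cite{Sh}. The
two other conditions are, for $t\in I$ and $u\in\coinf(\Sigma)$:
\[
\begin{array}{rl}
(P)& (u|(a(t)-V^{2}(t))u)\geq C^{-1}\|u\|_{\cH}^{2},\\[2mm]
(Di)& \|a^{(k)}(t)u\|_{\cH}\leq C\|a(t)u\|_{\cH},\quad k=1,2 .
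\end{array}
\]
All three are assumed in \cite{DG}. The further conditions $(Hiv)$, $(Dii)$,
$(Diii)$ of that paper will not be needed.

\subsection{Energy spaces}
Let $H^{1}(\Sigma)\subset\cH$ be the closure of $\coinf(\Sigma)$ in the first
Sobolev norm of $h_0$, and $\cE=H^{1}(\Sigma)\oplus\cH$. Norms without a
subscript are those of $\cE$ or $B(\cE)$. Note that
$|q(f,g)|\leq\|f\|\|g\|$. The energy is the hermitian form
$E_t(f,g)=q(f,H(t)g)$ on $\cY$. Explicitly,
\begin{equation}\label{energy}
\begin{aligned}
E_t(f,f)&=(f_0|af_0)+2\operatorname{Re}(f_0|Vf_1)+\|f_1\|_{\cH}^{2}\\
&=(f_0|(a-V^{2})f_0)+\|f_1+Vf_0\|_{\cH}^{2}.
\end{aligned}
\end{equation}
The next proposition is proved in Subsect.~\ref{sec4.1}.

\begin{proposition}\label{setup}
Assume $(H)$, $(P)$, $(Di)$.

{\rm i)} There exists $\kappa>0$ such that for $t\in I$, $f\in\cY$ and
$k=0,1,2$:
\[
(E)\qquad E_t(f,f)\geq\kappa^{-1}\|f\|^{2},\qquad
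|\partial_t^{k}E_t(f,f)|\leq\kappa\|f\|^{2}.
\]

{\rm ii)} Let $\cE_t$ be the space $\cE$ with the scalar product $E_t$. The
operator $H(t)$, acting in the sense of distributions on the domain
$\{f\in\cE: H(t)f\in\cE\}$, is selfadjoint on $\cE_t$, and $0\in\rho(H(t))$.
\end{proposition}

Any selfadjoint realization of the matrix $H(t)$ in $\cE_t$ is a restriction
of this maximal one, and so equals it. Thus $H(t)$ is the operator used in
\cite{DG}.

\subsection{Vacuum states}
Freezing the coefficients of $P$ at $t\in I$ gives a time-independent operator
$P_t$. Its vacuum state has the covariances
\begin{equation}\label{vac}
\lambda_t^{\pm,{\rm vac}}(f,g)=\pm q\big(f,\one_{\rr^{\pm}}(H(t))g\big)
=\tfrac12 q\big(f,(S(t)\pm\one)g\big),\quad S(t):=\sgn H(t).
\end{equation}

\subsection{Adiabatic limits}
For $T>0$ let $P^{T}=(\partial_t-\ii V(t/T))^{2}+a(t/T)$. By $(H)$ this is a
normally hyperbolic operator on a globally hyperbolic spacetime. Hence data in
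$\cY$ determine a unique smooth solution, whose spatial support stays in a
compact set on bounded time intervals \cite[Thm.~3.2.11]{BGP}. Let
$U_T(t,s):\cY\to\cY$ be the corresponding evolution from time $s$ to time $t$.

\begin{theorem}\label{main}
Assume $(H)$, $(P)$, $(Di)$. Then for all $T>0$ and $f,g\in\cY$:
\begin{equation}\label{rate}
\big|\lambda_{-1}^{\pm,{\rm vac}}\big(U_T(-T,T)f,U_T(-T,T)g\big)
-\lambda_{1}^{\pm,{\rm vac}}(f,g)\big|\leq CT^{-1}\|f\|\|g\|.
\end{equation}
In particular
\[
\mathop{{\rm w\text{-}lim}}_{T\to+\infty}
U_T(-T,T)^{*}\lambda_{-1}^{\pm,{\rm vac}}U_T(-T,T)=\lambda_1^{\pm,{\rm vac}}
\quad\hbox{on }\coinf(\Sigma)\otimes\cc^{2}.
\]
\end{theorem}

The last statement is \cite[Thm.~3.4]{DG}. The proof is completed in
Subsect.~\ref{sec4.4}.

\section{An adiabatic theorem for positive Hamiltonians}\label{sec4}
We fix $T>0$ and set $U(t,s)=U_T(Tt,Ts)$ for $t,s\in I$. For $y\in\cY$, the
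function $f(t)=U(t,s)y$ solves
\[
Lf=0,\qquad L:=\partial_t-\ii TH(t).
\]
The form of $H(t)$ matters only in the proof of Prop.~\ref{setup} i). The rest
of the section applies to any $2\times2$ matrix $H(t)$ of differential
operators with coefficients smooth in $(t,x)$, provided that
$E_t=q(\cdot,H(t)\cdot)$ is hermitian and satisfies $(E)$, and that the Cauchy
problem for $L$ is well posed in $\cY$ in the above sense. The constants then
depend only on $\kappa$.

\subsection{Proof of Prop.~\ref{setup}}\label{sec4.1}
i) Let $a$ be the closure of $a(t)$, so that $a\geq C^{-1}$ by $(P)$, and let
$\pi_n=\one_{[0,n]}(a)$. By $(Di)$, $a^{(k)}(t)$ extends to a symmetric
operator on $\Dom a$, and $b_n=\pi_na^{(k)}(t)\pi_n$ satisfies
$b_n^{2}\leq C^{2}(a\pi_n)^{2}$. The square root is operator monotone, so
$\pm b_n\leq|b_n|\leq Ca\pi_n$. Letting $n\to\infty$ we get
\[
|(u|a^{(k)}(t)u)|\leq C(u|a(t)u),\quad u\in\coinf(\Sigma),\ k=1,2 .
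\]
By Gronwall's inequality, the forms $(u|a(t)u)$, $t\in I$, are uniformly
equivalent to $(u|a(0)u)$. The latter is equivalent to $\|u\|_{H^{1}}^{2}$ by
\eqref{forma}, because $c=1$ at $t=0$, ${\rm A}_0$ and $\tilde m$ are bounded,
and $a(0)\geq C^{-1}$. The upper bounds in $(E)$ now follow from the first
line of \eqref{energy}. By the second line and $(P)$, $E_t(f,f)$ controls
$\|f_0\|_{\cH}^{2}$, hence $\|Vf_0\|_{\cH}^{2}$, hence $\|f_1\|_{\cH}^{2}$ and
$(f_0|af_0)$. This is the lower bound.

ii) Let $E(t)$ and $Q$ be the bounded selfadjoint operators on $\cE$ which
represent the forms $E_t$ and $q$. Then $E(t)\geq\kappa^{-1}$ and $Q$ is
injective. The operator $B(t)=E(t)^{-1}Q$ satisfies $E_t(f,B(t)g)=q(f,g)$. So
it is injective and selfadjoint on $\cE_t$, of norm at most $\kappa$. By
density of $\cY$,
\begin{equation}\label{sym}
E_t(y,f)=q(H(t)y,f)=q(y,H(t)f),\quad y\in\cY,\ f\in\cE,
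\end{equation}
where $H(t)f$ is a distribution. Thus, for $f,g\in\cE$, we have $H(t)f=g$ if
and only if $f=B(t)g$. This means that $H(t)=B(t)^{-1}$, which proves ii).
\qed

\subsection{Energy estimate}
\begin{lemma}\label{evol}
$U(t,s)$ extends to $\cE$, preserves $q$ and satisfies $\|U(t,s)\|\leq C$. If
$w\in C^{1}(I;\cE)$, $w(t)\in\Dom H(t)$ for all $t$ and $Lw\in C^{0}(I;\cE)$,
then
\begin{equation}\label{duh}
w(t)-U(t,s)w(s)=\int_s^tU(t,r)(Lw)(r)\,dr .
\end{equation}
\end{lemma}
\begin{proof}
Let $f$ be a solution with values in $\cY$. Since $E_t(Hf,f)=q(Hf,Hf)$ is
real, we have $\frac{d}{dt}E_t(f,f)=(\partial_tE_t)(f,f)$, whose modulus is at
most $\kappa^{2}E_t(f,f)$. Gronwall's inequality gives the bound on $U$. By
density $U(t,s)=U(s,t)^{-1}$ is strongly continuous in each variable. Next,
\eqref{sym} gives
\[
\tfrac{d}{dr}\,q(f(r),w(r))=q(f(r),(Lw)(r)).
\]
Taking for $w$ a second solution shows that $U$ preserves $q$. Taking
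$f(r)=U(r,t)y$ and integrating from $s$ to $t$ then shows that both sides of
\eqref{duh} have the same $q$-product with every $y\in\cY$.
\end{proof}

\subsection{Resolvent estimates}
We set $G(t,\xi)=(H(t)-\ii\xi)^{-1}$ for $\xi\in\rr$. By the spectral theorem
on $\cE_t$,
\begin{equation}\label{sign}
\int_{-N}^{N}G(t,\xi)\,d\xi=2\arctan\big(NH(t)^{-1}\big)\longrightarrow
\pi S(t)\quad\hbox{strongly as }N\to+\infty .
\end{equation}

\begin{lemma}\label{res}
$G$ is strongly $C^{2}$ in $t$. For $k=0,1,2$, $G^{(k)}$ is strongly
continuous in $(t,\xi)$ and $\|G^{(k)}\|\leq C\langle\xi\rangle^{-1}$.
\end{lemma}
\begin{proof}
For $y\in\cY$, $E(t)y=QH(t)y$ is smooth in $t$. By $(E)$ and density, $E$ is
therefore strongly $C^{2}$, with $\|E^{(k)}\|\leq\kappa$. Let
\[
R=(E-\ii\xi Q)^{-1}=(\one-\ii\xi B)^{-1}E^{-1},\quad\hbox{so that}\quad G=RQ .
\]
The spectral theorem on $\cE_t$ gives $\|R\|\leq C$ and
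$\|G\|\leq C\langle\xi\rangle^{-1}$. Since $R'=-RE'R$, we have
\[
G'=-RE'G,\qquad G''=(2RE'RE'-RE'')G,
\]
and the lemma follows.
\end{proof}

\subsection{Adiabatic theorem}\label{sec4.4}
\begin{theorem}\label{adia}
There exists $C$, depending only on the constant $\kappa$ in $(E)$, such that
\[
\|S(t)U(t,s)-U(t,s)S(s)\|\leq CT^{-1},\quad t,s\in I .
\]
\end{theorem}
\begin{proof}
Set $X=GG'$. By Lemma \ref{res},
\begin{equation}\label{X}
\|X\|+\|X'\|\leq C\langle\xi\rangle^{-2}.
\end{equation}
On $\cY$ we have $G(H-\ii\xi)=\one$, hence $G'(H-\ii\xi)=-GH'$. Since
$\partial_\xi G=\ii G^{2}$, it follows that on $\cY$
\[
[X,H]=GG'(H-\ii\xi)-G'=\ii(\partial_\xi G)H'-G' .
\]
Fix $y\in\cY$ and let $f(t)=U(t,s)y\in\cY$. The functions $Gf$ and $Xf$ are
$C^{1}$ in $\cE$, take their values in $\Dom H(t)$, and satisfy
\[
L(Gf)=G'f,\qquad L(Xf)=X'f+\ii T[X,H]f .
\]
For $w=Gf-\ii T^{-1}Xf$ the terms $G'f$ cancel, and we obtain \eqref{key}:
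\[
Lw=\ii(\partial_\xi G)H'f-\ii T^{-1}X'f .
\]
We insert this into \eqref{duh}. By \eqref{X} and $\|U\|\leq C$,
\[
G(t,\xi)U(t,s)y-U(t,s)G(s,\xi)y
=\ii\int_s^tU(t,r)\,\partial_\xi G(r,\xi)\,H'(r)f(r)\,dr+e(\xi),
\]
where $\|e(\xi)\|\leq CT^{-1}\langle\xi\rangle^{-2}\|y\|$.

Now integrate over $\xi\in[-N,N]$ and let $N\to+\infty$, keeping $T$ and $y$
fixed. By \eqref{sign} the left hand side tends to
$\pi(S(t)U(t,s)-U(t,s)S(s))y$. The first term on the right becomes
\[
\ii\int_s^tU(t,r)\big(G(r,N)-G(r,-N)\big)H'(r)f(r)\,dr .
\]
It tends to $0$, because $\|G(r,\pm N)\|\leq CN^{-1}$, while $H'f$ is smooth
and compactly supported on $I\times\Sigma$ and does not depend on $N$. The
integral of $e$ has norm at most $CT^{-1}\|y\|$. This proves the estimate on
$\cY$, which is dense in $\cE$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
Let $U=U(-1,1)=U_T(-T,T)$. As $U$ preserves $q$, \eqref{vac} gives
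\begin{equation}\label{last}
\lambda_{-1}^{\pm,{\rm vac}}(Uf,Ug)-\lambda_{1}^{\pm,{\rm vac}}(f,g)
=\tfrac12q\big(Uf,(S(-1)U-US(1))g\big).
\end{equation}
By Lemma \ref{evol} and Thm.~\ref{adia}, the right hand side has modulus at
most $CT^{-1}\|f\|\|g\|$.
\end{proof}

\section{Further results}\label{sec5}
This section plays no role in the proof of Thm.~\ref{main}.

\subsection{Removing condition $(Di)$}
Condition $(H)$ does not control the spatial derivatives of $c$, so without
$(Di)$ the form domain of $a(t)$ may depend on $t$. In this subsection $\cE_t$
denotes the completion of $\cY$ for $E_t$.

\begin{theorem}\label{noD}
Assume only $(H)$ and $(P)$. Then $H(t)$, with its maximal domain, is
selfadjoint on $\cE_t$ and $0\in\rho(H(t))$, so that \eqref{vac} makes sense.
For $T$ large enough, \eqref{rate} holds with $\|f\|_{\cE_1}\|g\|_{\cE_1}$ in
place of $\|f\|\|g\|$.
\end{theorem}
\begin{proof}
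For $\gamma=c^{-1}c'$ and $\ve\geq0$ we set
\[
Z(t)=\mat{c}{0}{0}{c^{-1}},\qquad
K^{\ve}(t)=ZHZ^{-1}-\ii\ve\mat{\gamma}{0}{0}{-\gamma}.
\]
The map $Z(t)$ preserves $\cY$ and $q$, and $Z(t)U(t,s)Z(s)^{-1}$ is the
evolution of the equation $g'=\ii TK^{1/T}g$. By \eqref{forma} and
\eqref{energy},
\begin{align*}
q(g,K^{\ve}g)={}&\int_\Sigma\big(|(d-\ii{\rm A}_t)g_0|_{h_t}^{2}
+\tilde m|g_0|^{2}\big)c^{-2}\,dVol_{h_0}\\
&+2\operatorname{Re}(g_0|Vg_1)+\|cg_1\|_{\cH}^{2}
-2\ve\operatorname{Im}(g_0|\gamma g_1).
\end{align*}
No spatial derivative of $c$ occurs here, so this hermitian form satisfies the
upper bounds in $(E)$ by $(H)$. For $\ve=0$ it equals $E_t(Z^{-1}g,Z^{-1}g)$.
As in Subsect.~\ref{sec4.1}, it then controls $\|g_0\|_{\cH}^{2}$,
$\|g_1\|_{\cH}^{2}$ and the integral, hence $\|g\|^{2}$. Therefore $K^{\ve}$
satisfies $(E)$, with the same $\kappa$ for all small $\ve$, and
Sect.~\ref{sec4} applies to it. We denote the corresponding operators by
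$E^{\ve},G^{\ve},S^{\ve}$.

The isomorphism $Z(t):\cE_t\to\cE$ carries $H(t)$ to $K^{0}(t)$. This proves
the first assertion, and shows that
\[
\lambda_t^{\pm,{\rm vac}}(f,g)
=\tfrac12q\big(Z(t)f,(S^{0}(t)\pm\one)Z(t)g\big).
\]
If $S^{0}$ is replaced here by $S^{1/T}$, the desired estimate follows from
Thm.~\ref{adia} for $K^{1/T}$, as in \eqref{last}. It remains to bound the
effect of this replacement. The resolvent identity for
$(E^{\ve}-\ii\xi Q)^{-1}$ gives, with the adjoint taken in $\cE$,
\[
Q\big(G^{\ve}(t,\xi)-G^{0}(t,\xi)\big)
=G^{\ve}(t,-\xi)^{*}(E^{0}-E^{\ve})(t)\,G^{0}(t,\xi)
=O(\ve\langle\xi\rangle^{-2}).
\]
By \eqref{sign} we get $\|Q(S^{1/T}(t)-S^{0}(t))\|\leq CT^{-1}$. Since
$Z(t)U(t,s)Z(s)^{-1}$ is uniformly bounded by Lemma \ref{evol}, this completes
the proof.
\end{proof}

\subsection{Comparison with the adiabatic evolution}
We return to the hypotheses of Thm.~\ref{main}. In \cite{DG} the theorem is
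deduced from a comparison \cite[Thm.~4.4]{DG} of $U$ with the adiabatic
evolution $U^{\rm ad}$. To define $U^{\rm ad}$ one needs
$\Pi(t)=\one_{\rr^{+}}(H(t))$ to be strongly $C^{1}$ on $\cE$. This regularity
is the subject of \cite[Prop.~4.2]{DG}, and we do not reprove it. When it
holds, one sets $J=[\Pi',\Pi]=\frac12S'S$ and
\[
U^{\rm ad}(t,s)=U(t,s)+\int_s^tU(t,r)J(r)U^{\rm ad}(r,s)\,dr .
\]
The comparison is then a consequence of Thm.~\ref{adia}.

\begin{proposition}
If $\Pi$ is strongly $C^{1}$ on $\cE$, then
$\|U(t,s)-U^{\rm ad}(t,s)\|\leq CT^{-1}$ for $t,s\in I$.
\end{proposition}
\begin{proof}
We apply \eqref{duh} to $w(t)=S(t)U(t,s)y$, $y\in\cY$. By Thm.~\ref{adia},
\[
\int_s^tU(t,r)S'(r)U(r,s)\,dr=S(t)U(t,s)-U(t,s)S(s)=O(T^{-1}).
\]
Multiplying on the right by $S(s)$ and using
$U(r,s)S(s)=S(r)U(r,s)+O(T^{-1})$, we obtain
$\int_s^tU(t,r)J(r)U(r,s)\,dr=O(T^{-1})$. Hence
\[
(U^{\rm ad}-U)(t,s)=\int_s^tU(t,r)J(r)(U^{\rm ad}-U)(r,s)\,dr+O(T^{-1}),
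\]
and we conclude by Gronwall's inequality.
\end{proof}

\begin{thebibliography}{FNW}
\bibitem[ASY]{ASY} J.E. Avron, R. Seiler, L.G. Yaffe, \emph{Adiabatic theorems
and applications to the quantum Hall effect}, Comm. Math. Phys. {\bf 110}
(1987), 33--49.

\bibitem[BGP]{BGP} C. B\"ar, N. Ginoux, F. Pf\"affle, \emph{Wave Equations on
Lorentzian Manifolds and Quantization}, European Mathematical Society, 2007.

\bibitem[DS]{DS} J. Derezi\'nski, D. Siemssen, \emph{An evolution equation
approach to the Klein-Gordon operator on curved spacetime}, arXiv:1709.03911.

\bibitem[DG]{DG} N. Drago, C. G\'erard, \emph{On the adiabatic limit of
Hadamard states}, Lett. Math. Phys. {\bf 107} (2017), 1409--1438;
arXiv:1609.03080. Statement numbers refer to the arXiv version.

\bibitem[FNW]{FNW} S.A. Fulling, F.J. Narcowich, R.M. Wald, \emph{Singularity
structure of the two-point function in quantum field theory in curved
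spacetime, II}, Ann. Physics {\bf 136} (1981), 243--272.

\bibitem[K1]{K1} T. Kato, \emph{On the adiabatic theorem of quantum
mechanics}, J. Phys. Soc. Japan {\bf 5} (1950), 435--439.

\bibitem[K2]{K2} T. Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.

\bibitem[Ne]{Ne} G. Nenciu, \emph{Linear adiabatic theory. Exponential
estimates}, Comm. Math. Phys. {\bf 152} (1993), 479--496.

\bibitem[Ra]{Ra} M. Radzikowski, \emph{Micro-local approach to the Hadamard
condition in quantum field theory on curved space-time}, Comm. Math. Phys.
{\bf 179} (1996), 529--553.

\bibitem[Sc]{Sc} J. Schmid, \emph{Adiabatic theorems for general linear
operators with time-dependent domains}, arXiv:1804.11255.

\bibitem[Sh]{Sh} M. Shubin, \emph{Essential self-adjointness for semi-bounded
magnetic Schr\"odinger operators on non-compact manifolds}, J. Funct. Anal.
{\bf 186} (2001), 92--116.

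\bibitem[Sj]{Sj} J. Sj\"ostrand, \emph{Projecteurs adiabatiques du point de
vue pseudodiff\'erentiel}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 317}
(1993), 217--220.
\end{thebibliography}
\end{document}
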